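\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem*{thmm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\rb}{\overline\rho}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}

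\title{Galois realisations of $PSL_2$ with field automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $\ell$ and a prime power $n>1$ we show that $PSL_2(\F_{\ell^k})\rtimes C_n$, with $C_n$ acting by field automorphisms, is a Galois group over $\Q$ for infinitely many $k$. The extensions are cut out by Hilbert modular newforms on which an automorphism of the base field has the same effect as an automorphism of the coefficients. We prove that such forms exist by counting newforms modulo the prime dividing $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a prime and let $k$ be a positive integer with $\ell^k>3$. The simple group $PSL_2(\F_{\ell^k})$ has automorphism group $P\Gamma L_2(\F_{\ell^k})=PGL_2(\F_{\ell^k})\rtimes\Gal(\F_{\ell^k}/\F_\ell)$. For a divisor $n$ of $k$, let $C_n$ be the subgroup of order $n$ of $\Gal(\F_{\ell^k}/\F_\ell)$ and set
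\[
\Sigma(\ell^k,n):=PSL_2(\F_{\ell^k})\rtimes C_n .
\]
Every almost simple group with socle $PSL_2(\F_{\ell^k})$ has this form if $\ell=2$, or if the socle has odd index. We are concerned with the inverse Galois problem over $\Q$ for these groups.

The case $n=1$ has been studied with elliptic modular forms. Wiese \cite{Wi} proved that, for every $\ell$, the group $PSL_2(\F_{\ell^k})$ occurs for infinitely many $k$, and Khare, Larsen and Savin \cite{KLS} obtained an analogue for symplectic groups. For results with $k$ fixed and $\ell$ varying, see Dieulefait--Wiese \cite{DW} and Zywina \cite{Zy}. The Galois action in these constructions is linear over the coefficient field, so field automorphisms do not appear.

Much less is known when $n>1$. Rigid covers of the line give examples for special pairs $(\ell,k)$; see \cite{MM}. A second approach uses a Hilbert modular form over a cyclic field $F$ whose Hecke eigenvalues modulo $\ell$ are permuted in the same way by a generator of $\Gal(F/\Q)$ and by a power of Frobenius. Symmetries of this kind appear in the work of Demb\'el\'e \cite{De} and Demb\'el\'e--Greenberg--Voight \cite{DGV} on fields ramified at one prime, and are studied in characteristic $0$ by Cunningham and Demb\'el\'e \cite{CD}. They were used by van Bommel, Costa, Elkies, Keller, Schiavone and Voight \cite{17T7} to realise $\Sigma(2^4,2)$, which is the transitive group 17T7. The forms behind these realisations were found by computation, one at a time. We know of no earlier result that gives infinitely many $k$ for a fixed $\ell$ and a fixed $n>1$. The following theorem does so for every $\ell$ and every prime power $n$.

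\begin{thmm}
Let $\ell$ and $r$ be primes, not necessarily distinct, let $n>1$ be a power of $r$, and let $t\geq 1$. Then there is a positive integer $e$ prime to $r$, and a Galois extension $L/\Q$, such that
\[
\Gal(L/\Q)\cong\Sigma(\ell^{k},n),\qquad k=nte .
\]
One can choose $L$ so that:
\begin{itemize}
\item the fixed field of $PSL_2(\F_{\ell^k})$ lies in the cyclotomic $\Z_r$-extension of $\Q$;
\item at most two finite primes other than $\ell$ and $r$ ramify in $L$.
\end{itemize}
Moreover, over any given number field, $\Sigma(\ell^k,n)$ is a Galois group for infinitely many $k$.
\end{thmm}

The proof is completed in section \ref{image}. As in \cite{Wi} and \cite{KLS}, we force a large residual image by prescribing a supercuspidal component at an auxiliary prime $\fq$; this is the good dihedral prime of Khare and Wintenberger \cite{KW}. The descent from $F$ to $\Q$ is the one used in \cite{De}, \cite{DGV} and \cite{17T7}. The new step is the proof, in section \ref{count}, that a form with the required symmetry exists. We take $\fq$ inert in $F$, and choose the local component so that $\Gal(F/\Q)$ and the Frobenius of the coefficients move it in the same way. The quotient of the two operations then permutes a finite set of newforms. A Kummer congruence for $\zeta_F(-1)$ shows that this set has cardinality prime to $r$, so some cycle has length prime to $r$.

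The argument has limits. It does not apply when $n$ has two distinct prime factors, and we do not treat the almost simple groups that involve diagonal automorphisms. It also bounds $e$ without determining it, unless the set of newforms is very small. Section \ref{examples} gives examples, including some in which the group is determined exactly.

\section{Toolkit}

We need three things: a formula for the number of newforms with a given tame supercuspidal component, some facts about finite subgroups of $PGL_2(\Fl)$, and the $r$-adic valuation of a zeta value.

Fix an isomorphism $\mathbb{C}\cong\Ql$. For a number field $F$ we write $G_F$ for its absolute Galois group, and $G_v\supset I_v$ for decomposition and inertia groups at a prime $v$. The mod $\ell$ cyclotomic character is $\overline\chi$, and $\Fr$ is the automorphism $x\mapsto x^\ell$ of $\Fl$.

\subsection{Newforms with a tame supercuspidal component}\label{newforms}

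Let $F$ be a totally real Galois extension of $\Q$ of degree $n$. By a \emph{newform} we mean a cuspidal automorphic representation $\pi$ of $GL_2(\mathbb{A}_F)$ of parallel weight $2$ and trivial central character. By Carayol \cite{Ca2} and Taylor \cite{Ta} there is an associated representation $\rho_\pi:G_F\to GL_2(\Ql)$. Its determinant is the cyclotomic character, and for $v\nmid\ell$ its restriction to $G_v$ corresponds to $\pi_v$ under the local Langlands correspondence. It determines $\pi$.

If $\gamma\in\Gal(\Ql/\Q_\ell)$ then $\gamma\circ\rho_\pi$ comes from a newform of the same conductor \cite[\S2]{Sh}. If $\sigma\in G_\Q$ then $g\mapsto\rho_\pi(\sigma^{-1}g\sigma)$ comes from a newform of the conjugate conductor, by transport of structure.

Let $\fq\nmid 2\ell$ be a prime of norm $N$, let $m$ be an odd prime dividing $N+1$, and let $\xi:I_\fq\to\Ql^\times$ be a character of order $m$. Then $\xi$ factors through a character $\theta$ of $\F_{N^2}^\times/\F_N^\times$, and $\theta^N=\theta^{-1}\neq\theta$. We use the following standard facts, for which see \cite{BH}.
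\begin{itemize}
\item There is a unique irreducible representation $\pi(\theta)$ of $PGL_2(F_\fq)$ whose parameter restricts to $\xi\oplus\xi^{-1}$ on inertia. It is supercuspidal of conductor $\fq^2$.
\item Let $\tau_\theta$ be the cuspidal representation of $PGL_2(\F_N)$ attached to $\theta$. It has dimension $N-1$, and its character vanishes on the non-trivial elements of a split torus. The only irreducible representation of $PGL_2(F_\fq)$ containing $\tau_\theta$ is $\pi(\theta)$, and the multiplicity is one.
\item Let $H$ be the quaternion division algebra over $F_\fq$, and view $\theta$ as a character of $\mathcal{O}_H^\times$. The only irreducible representation of $H^\times/F_\fq^\times$ containing $\theta$ is the Jacquet--Langlands transfer of $\pi(\theta)$, and the multiplicity is one.
\end{itemize}

\begin{df}
For an ideal $\fa$ prime to $\fq$, let $\CA(\fa)$ be the set of newforms $\pi$ of conductor $\fa\fq^2$ such that $\rho_\pi|_{I_\fq}\cong\xi\oplus\xi^{-1}$.
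\end{df}

Let $B$ be the totally definite quaternion algebra over $F$ whose discriminant is $\fq$ if $n$ is odd and $(1)$ if $n$ is even. Put $W=\theta$ in the first case and $W=\tau_\theta$ in the second. Let $U\subset\widehat B^\times$ be the unit group of the completion of an Eichler order of level $\fa$. Denote by $S(\fa)$ the space of functions
\[
f:B^\times\backslash\widehat B^\times/\widehat F^\times\longrightarrow W
\quad\text{with}\quad f(xu)=u_\fq^{-1}f(x)\ \text{ for } u\in U .
\]
Let $x$ run over representatives of $B^\times\backslash\widehat B^\times/\widehat F^\times U$, and set $\Gamma_x=(B^\times\cap x\widehat F^\times Ux^{-1})/F^\times$. These groups are finite, and
\begin{equation}\label{invariants}
\dim S(\fa)=\sum_x\dim W^{\Gamma_x}.
\end{equation}
Eichler's mass formula \cite[Chapter 26]{Vo}, divided by the class number of $F$, gives for either parity of $n$
\begin{equation}\label{mass}
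\sum_x\frac{\dim W}{\#\Gamma_x}=2^{1-n}\,|\zeta_F(-1)|\,(N-1)\,\Nm(\fa)\prod_{v\mid\fa}\Bigl(1+\frac1{\Nm(v)}\Bigr).
\end{equation}
By the Jacquet--Langlands correspondence \cite{JL} and the theory of newforms \cite{Cas}, $\dim S(\fa)$ is the sum over $\fb\mid\fa$ of $\#\CA(\fb)$ times the number of divisors of $\fa\fb^{-1}$. Inverting this relation,
\begin{equation}\label{inversion}
\#\CA(\fa)=\sum_{\fb\mid\fa}\beta(\fa\fb^{-1})\dim S(\fb),
\end{equation}
where $\beta$ is the multiplicative function with $\beta(v)=-2$, $\beta(v^2)=1$ and $\beta(v^j)=0$ for $j\geq3$.

\subsection{Subgroups of $PGL_2(\Fl)$ and of $P\Gamma L_2$}

For $g\in PGL_2(\Fl)$ put $u(g)=\mathrm{tr}(g)^2/\det(g)$, computed on any lift of $g$.

\begin{lem}\label{dickson}
Let $G\subset PGL_2(\Fl)$ be a finite subgroup which fixes no point of $\mathbb{P}^1$ and contains an element of prime order at least $7$.
\begin{enumerate}
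\item[(a)] Either $G$ is dihedral, or it is conjugate to $PSL_2(\kappa)$ or $PGL_2(\kappa)$, where $\kappa$ is the field generated by $u(G)$.
\item[(b)] Let $\kappa$ be a finite field of odd characteristic. An element $g\in PGL_2(\kappa)$ with $u(g)\neq0$ lies in $PSL_2(\kappa)$ if and only if $u(g)$ is a square in $\kappa$. The map $u:PGL_2(\kappa)\to\kappa$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
The list of groups in (a) is Dickson's; see \cite[Theorem 2.47]{DDT}. The field is as stated because $u(PSL_2(\kappa))$ is the set of squares of $\kappa$, which generates $\kappa$. Part (b) follows from the definition of $u$, using companion matrices for the last assertion.
\end{proof}

\begin{lem}\label{split}
Let $\kappa=\F_{\ell^k}$ and $S=PSL_2(\kappa)$. Let $\CG\subset P\Gamma L_2(\kappa)$ be a subgroup with $\CG\cap PGL_2(\kappa)=S$ and $[\CG:S]=n$. Suppose that $\ell=2$, or that $n$ is odd, or that $S$ has a complement in $\CG$. Then $\CG=\Sigma(\ell^k,n)$.
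\end{lem}

\begin{proof}
The quotient $P\Gamma L_2(\kappa)/S$ is the abelian group $(PGL_2(\kappa)/S)\times\Gal(\kappa/\F_\ell)$, and $\CG/S$ is the graph of a homomorphism $C_n\to PGL_2(\kappa)/S$. This homomorphism is trivial in the first two cases.

In the third case, a complement is given by a cocycle of $C_n$ with values in $PGL_2(\kappa)$. Central simple algebras over finite fields are split, so $H^1(C_n,PGL_2(\kappa))$ is trivial and the complement is conjugate to $C_n$. Conjugate subgroups have the same image in an abelian quotient, and the lemma follows.
\end{proof}

\subsection{A zeta value}\label{zeta}

From now on $n=r^a$ with $a\geq1$, and $F$ is the subfield of degree $n$ of the cyclotomic $\Z_r$-extension of $\Q$. It is totally real, unramified outside $r$, and totally ramified at $r$. If $r$ is odd, fix an odd positive integer $c$ which is a primitive root modulo $r^2$. If $r=2$, put $c=5$. In both cases the class of $c$ generates $\Gal(F/\Q)$.

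\begin{lem}\label{kummer}
The rational number $2^{-n}(c^{2n}-1)\zeta_F(-1)$ is an $r$-adic unit.
\end{lem}

\begin{proof}
Let $\mu$ be the regularised Bernoulli measure on $\Z_r^\times$, given by
\[
\mu(b+r^j\Z_r)=B_1\bigl(\{b/r^j\}\bigr)-c\,B_1\bigl(\{c^{-1}b/r^j\}\bigr),\qquad B_1(X)=X-\tfrac12 ,
\]
where $c^{-1}$ is taken modulo $r^j$. Since $c$ is odd, $\mu$ is integer valued. It changes sign under $x\mapsto-x$.

View a character $\psi$ of $\Gal(F/\Q)$ as a primitive Dirichlet character with values in $\overline\Q_r$. By \cite[\S12.2]{Wa},
\[
J(\psi):=\frac12\int_{\Z_r^\times}\psi(x)\,x\,d\mu=-\frac12\bigl(1-\psi(c)c^2\bigr)\bigl(1-\psi(r)r\bigr)L(-1,\psi).
\]
As $\psi$ is even, $J(\psi)$ is the integral of $\psi(x)x$ over a compact open fundamental domain for $\pm1$. The values of $\psi$ on $\Z_r^\times$ are roots of unity of $r$-power order. Hence $J(\psi)$ is integral and congruent to $J(1)$ modulo the maximal ideal.

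Now $J(1)=(1-c^2)(1-r)/24$ is an $r$-adic unit, as one checks separately for $r=2$, $r=3$ and $r\geq5$. So every $J(\psi)$ is a unit. The values $\psi(c)$ run through the $n$-th roots of unity, and therefore
\[
\prod_\psi J(\psi)=(-2)^{-n}(1-c^{2n})(1-r)\,\zeta_F(-1).\qedhere
\]
\end{proof}

\section{Constructing mod $\ell$ Galois representations with a semilinear symmetry}

We begin by fixing the auxiliary data. Let $t$ be a positive integer, and let $m$ and $q$ be primes, subject to the following hypotheses.
\begin{enumerate}
\item[(A1)] $m\geq7$, and $\ell$ has order $2nt$ modulo $m$. If $\ell$ is odd then $nt$ is even.
\item[(A2)] $q\equiv\pm\ell^t\pmod m$.
\item[(A3)] If $r=2$ then $q\equiv5\pmod 8$. If $r$ is odd then $q\equiv1\pmod8$ and $q\equiv c^2\pmod{r^2}$, except that for $\ell=r=3$ the last condition is replaced by $q\equiv2\pmod 9$.
\item[(A4)] If $\ell\nmid 2r$ then $q$ is a non-zero square modulo $\ell$. If $r\geq5$ then $q\equiv1\pmod3$.
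\end{enumerate}
These imply that $q\nmid6r\ell$ and that $q$ is inert in $F$. Let $\fq$ be the prime above $q$. Its norm $N=q^n$ satisfies $N\equiv(\pm1)^n\ell^{nt}\pmod m$. We want $N\equiv-1\pmod m$, and so \emph{we require the sign in} (A2) \emph{to be $+$ when $n$ is odd}. Fix a character $\xi$ of $I_\fq$ of order $m$.

We shall use two further consequences of the hypotheses. First, $N\equiv1\pmod 3$ unless $\ell=r=3$. Second, $-1$ is a square modulo $q$, and by quadratic reciprocity so is $\ell$ unless $\ell=r\leq3$.

Finally we choose an auxiliary level $\fn$. Its main purpose is to rule out $PGL_2$ as projective image. Set
\[
\fn=\begin{cases}
(1)&\text{if $r=2$ or $\ell=2$},\\
(8)&\text{if $r$ is odd and $\ell=3$},\\
(p)&\text{if $r$ is odd and $\ell\geq5$}.
\end{cases}
\]
Here $p\neq q$ is a prime which is congruent to $c^n$ modulo $r^{a+1}$ and is a primitive root modulo $\ell$. If $\ell=r$ the first condition implies the second, so $p$ exists in all cases. It splits completely in $F$, and $p\not\equiv1\pmod r$.

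\subsection{Counting newforms modulo $r$}\label{count}

\begin{lem}\label{squares}
Let $y\in F^\times$ have even valuation at every prime not dividing $\ell$. If $\ell=r\leq3$, assume that it also has even valuation at the prime above $\ell$. Then $y$ is a square in $F_\fq$.
\end{lem}

\begin{proof}
After multiplying by an even power of $q$ we may suppose that $y$ is a unit at $\fq$. The norm $\F_N^\times\to\F_q^\times$ induces an isomorphism modulo squares. As $\fq$ is the only prime above $q$, it suffices to show that $\Nm_{F/\Q}(y)$ is a square modulo $q$. Up to a rational square this norm is $\pm1$ or $\pm\ell$, and it is $\pm1$ when $\ell=r\leq3$. In each case it is a square modulo $q$.
\end{proof}

\begin{prop}\label{dimension}
The number $D:=\#\CA(\fn)$ is given by
\[
D=2^{1-n}\,|\zeta_F(-1)|\,(q^n-1)\,\delta,\qquad
\delta=\begin{cases}
1&\text{if }\fn=(1),\\
\prod_{v\mid2}(\Nm(v)-1)^2(\Nm(v)+1)&\text{if }\fn=(8),\\
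(p-1)^n&\text{if }\fn=(p).
\end{cases}
\]
It is not divisible by $r$.
\end{prop}

\begin{proof}
Let $\fb\mid\fn$ be an ideal with $\beta(\fn\fb^{-1})\neq0$. If $\fn=(8)$ this forces $2\mid\fb$. Suppose that $b\in B^\times$ represents a non-trivial element of one of the groups $\Gamma_x$ of level $\fb$. We claim that its order is divisible only by $2$ and $3$, and that $\fq$ splits in the quadratic field $F(b)$. Passing to a non-trivial power does not change $F(b)$, so we may assume that the order is a prime $s$.

If $s=2$ then $b$ has reduced trace $0$, and $F(b)=F(\sqrt{-\mathrm{Nrd}(b)})$. Since $b\in x\widehat F^\times Ux^{-1}$, its reduced norm has even valuation everywhere. Lemma \ref{squares} then shows that $\fq$ splits.

If $s$ is odd then $F(b)$ contains a primitive $s$-th root of unity, namely the ratio of $b$ to its conjugate. As $F\cap\Q(\mu_s)=\Q$, we get $s=3$ and $F(b)=F(\sqrt{-3})$. The prime $\fq$ splits in this field unless $\ell=r=3$. In that remaining case there is no element of order $3$. Indeed, $\Gamma_x$ then embeds in an Iwahori subgroup of $PGL_2(F_v)$ for $v\mid2$. This is an extension of a cyclic group of order $\Nm(v)-1$ by a pro-$2$ group, and $\Nm(v)$ is an odd power of $2$. The claim is proved.

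If $n$ is odd then $B$ is ramified at $\fq$, so it contains no field in which $\fq$ splits. Hence every $\Gamma_x$ is trivial. If $n$ is even, a non-trivial element of $\Gamma_x$ has order prime to $q$ and is split over $F_\fq$. It therefore reduces to a non-trivial element of a split torus of $PGL_2(\F_N)$, where the character of $\tau_\theta$ vanishes. In both cases $\dim W^{\Gamma_x}=\dim W/\#\Gamma_x$. The formula for $D$ now follows from \eqref{invariants}, \eqref{mass} and \eqref{inversion}.

Write $v_r$ for the $r$-adic valuation. Lemma \ref{kummer} gives
\[
v_r(D)=v_r(2\delta)+v_r(q^n-1)-v_r(c^{2n}-1),
\]
and we compute the three terms on the right.
\begin{itemize}
\item If $r=2$ they are $1$, $a+2$ and $a+3$.
\item If $r\geq5$ they all vanish. For $q^n\equiv c^{2n}\equiv c^2\not\equiv1$ and $p\not\equiv1\pmod r$, while $\Nm(v)\equiv2\pmod r$ for $v\mid2$.
\item If $r=3$ and $\ell\neq3$ they are $0$, $a+1$ and $a+1$.
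\item If $r=\ell=3$ then $2$ is inert in $F$ and $\delta=(2^n-1)^2(2^n+1)$. The terms are $a+1$, $0$ and $a+1$.
\end{itemize}
Thus $v_r(D)=0$ in every case.
\end{proof}

Fix an arithmetic Frobenius element $\sigma\in G_\Q$ at $q$ which normalises $I_\fq$. Its image generates $\Gal(F/\Q)$. Fix also an element $\gamma\in\Gal(\Ql/\Q_\ell)$ which induces $\Fr^t$ on the residue field.

\begin{prop}\label{symmetry}
There is a newform $\pi\in\CA(\fn)$, and an integer $d$ prime to $r$ with $1\leq d\leq D$, such that the representation $g\mapsto\rho_\pi(\sigma^dg\sigma^{-d})$ is isomorphic to $\gamma^d\circ\rho_\pi$.
\end{prop}

\begin{proof}
For $\pi\in\CA(\fn)$ consider the representation
\[
g\longmapsto\gamma\bigl(\rho_\pi(\sigma^{-1}g\sigma)\bigr).
\]
It comes from a newform $\Phi(\pi)$, whose conductor is $\fn\fq^2$ because this ideal is stable under $\Gal(F/\Q)$. Conjugation by $\sigma$ raises tame inertia to the power $q$, and $\gamma$ raises $m$-th roots of unity to the power $\ell^t$. By (A2),
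\[
\gamma\bigl(\xi(\sigma^{-1}g\sigma)\bigr)=\xi(g)^{\pm1}\qquad(g\in I_\fq).
\]
Hence $\Phi(\pi)\in\CA(\fn)$. The map $\Phi$ is injective, so it permutes $\CA(\fn)$. By Proposition \ref{dimension} it has a cycle whose length $d$ is prime to $r$. Any $\pi$ in this cycle has the required property.
\end{proof}

\subsection{The residual image and proof of Main Theorem}\label{image}

Fix $\pi$ and $d$ as in Proposition \ref{symmetry}. Let $\rb:G_F\to GL_2(\Fl)$ be the reduction of $\rho_\pi$, and let $P:G_F\to PGL_2(\Fl)$ be its projectivisation.

The characters $\xi^{\pm1}$ remain distinct modulo $\ell$, and they are interchanged by a Frobenius at $\fq$ because $N\equiv-1\pmod m$. So $\rb|_{G_\fq}$ is irreducible, $P(I_\fq)$ is cyclic of order $m$, and $P(G_\fq)$ is not abelian. In particular $\rb$ does not depend on the choice of a lattice. Proposition \ref{symmetry} then provides $A\in GL_2(\Fl)$ with
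\begin{equation}\label{twisted}
\rb(\sigma^dg\sigma^{-d})=A\,\Fr^{td}\bigl(\rb(g)\bigr)A^{-1}\qquad(g\in G_F).
\end{equation}
Since $\sigma^d$ generates $\Gal(F/\Q)$, the field $L$ cut out by $P$ is Galois over $\Q$. Since $\sigma^{dn}\in G_F$, iterating \eqref{twisted} $n$ times shows that
\begin{equation}\label{traces}
\mathrm{tr}\,\rb(g)\in\F_{\ell^{ntd}}\qquad(g\in G_F).
\end{equation}

\begin{lem}\label{local}
Suppose that $r$ and $\ell$ are odd, and let $v$ be a prime dividing $\fn$.
\begin{enumerate}
\item[(a)] $P(I_v)$ has no quotient of order $2$.
\item[(b)] There is a $g\in G_v$ such that $u(P(g))\in\F_\ell^\times$ and $\overline\chi(g)$ is not a square in $\F_\ell$.
\item[(c)] If $\ell=3$ then $P(G_v)\cong S_4$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell\geq5$ then $\pi_v$ is an unramified twist of the Steinberg representation, so $P(I_v)$ is an $\ell$-group. For a Frobenius element $g$ we have $\overline\chi(g)=p$ and $u(P(g))=(p+1)^2/p$. A primitive root modulo $\ell\geq5$ is neither a square nor $-1$, which gives (b).

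Let $\ell=3$, so that $v\mid2$. The representation $\pi_v$ has conductor $v^3$ and trivial central character, and is therefore supercuspidal. Thus $\rho_\pi|_{G_v}$ has finite projective image. Choose a finite unramified extension $K/F_v$ such that $G_K$ and $I_v$ have the same projective image. Then $\rho_\pi|_{G_K}$ has conductor exponent $3$ and unramified determinant.

This restriction is not a sum of two characters, since these would have the same conductor. Suppose it were induced from a character $\eta$ of a quadratic extension $K'$. If $K'/K$ is unramified, the conductor exponent is even. If $K'/K$ is ramified, its discriminant has exponent at least $2$. So does the conductor of $\eta$, because a tame character of $K'^\times$ is invariant under $\Gal(K'/K)$. The induced representation then has exponent at least $4$. Both cases are impossible.

The projective image of $I_v$ is therefore neither cyclic nor dihedral. It is solvable with a normal Sylow $2$-subgroup, so it is $A_4$. Frobenius inverts its tame quotient of order $3$, as $\Nm(v)\equiv-1\pmod 3$. Hence the projective image of $G_v$ is $S_4$. This group has no non-trivial normal $3$-subgroup, so it reduces faithfully modulo $3$. This proves (a) and (c).

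For (b), take $g$ with $P(g)$ of order $4$, so that $u(P(g))=2$. Since $P(g)\notin A_4$, the element $g$ acts non-trivially on the unramified quadratic extension $F_v(\sqrt{-3})$. Thus $\overline\chi(g)=-1$.
\end{proof}

It follows from part (a), and from the fact that $m$ is odd, that every quadratic extension of $F$ inside $L$ is unramified at the finite primes not dividing $\ell$.

\begin{prop}\label{big}
The group $P(G_F)$ is conjugate to $PSL_2(\F_{\ell^k})$, where $k=nte$ for a divisor $e$ of $d$.
\end{prop}

\begin{proof}
\noindent{\it Step 1: the image is not dihedral.} If $\ell=r=3$ this follows from Lemma \ref{local}(c). Otherwise, suppose that the image is dihedral, and let $F(\sqrt y)$ be the quadratic extension corresponding to its cyclic subgroup of index $2$. Then $y$ has even valuation away from $\ell$. The prime $\fq$ does not split in $F(\sqrt y)$, since $P(G_\fq)$ is not abelian. By Lemma \ref{squares} we must have $\ell=r=2$, and $y$ must have odd valuation at the prime $\fl$ above $2$.

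The field $F_\fl$ has absolute ramification index $n$, so the character of $F_\fl(\sqrt y)/F_\fl$ has conductor $\fl^{2n+1}$. Hence the ramification group $G_\fl^{2n}$, in the upper numbering, has non-trivial image under $P$.

On the other hand, $\pi$ transfers to the quaternion algebra ramified at $\fq$ and at all but one of the real places. So $\rho_\pi$ occurs in the Tate module of the Jacobian of a Shimura curve of sufficiently small level prime to $2$, and this Jacobian has good reduction at $\fl$ (see \cite{Ca1}, \cite{Ca2}). Being irreducible, $\rb$ is a constituent of its $2$-torsion. Fontaine's theorem \cite[Th\'eor\`eme A]{Fo} says that $G_\fl^w$ acts trivially, for every $w>2n-1$, on the points of a finite flat commutative group scheme over $\mathcal{O}_{F_\fl}$ killed by $2$. This is a contradiction.

\medskip
\noindent{\it Step 2: the field of definition.} By Lemma \ref{dickson} we may now assume that the image is $PSL_2(\kappa)$ or $PGL_2(\kappa)$, where $\kappa=\F_{\ell^k}$ is generated by the values of $u\circ P$. As $\det\rb=\overline\chi$, we see from \eqref{traces} that $k\mid ntd$.

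On a generator of $P(I_\fq)$ the function $u$ takes the value $\zeta+\zeta^{-1}+2$, with $\zeta$ of order $m$. The degree of this element over $\F_\ell$ is the least $j\geq1$ with $\ell^j\equiv\pm1\pmod m$, which is $nt$. Thus $k=nte$ with $e\mid d$.

\medskip
\noindent{\it Step 3: the image is $PSL_2(\kappa)$.} There is nothing to prove if $\ell=2$, so let $\ell$ be odd. Then $k$ is even by (A1), and every element of $\F_\ell$ is a square in $\kappa$.

Suppose that $r=2$. By \eqref{traces} every value of $u\circ P$ is a square in $\F_{\ell^{ntd}}$. This field has odd degree $d/e$ over $\kappa$, so the values are already squares in $\kappa$. Lemma \ref{dickson}(b) now excludes $PGL_2(\kappa)$.

Suppose that $r$ is odd and that the image is $PGL_2(\kappa)$. Let $F'/F$ be the quadratic extension fixed by $PSL_2(\kappa)$. This subgroup is characteristic in $\Gal(L/F)$, so $F'$ is Galois over $\Q$. As $n$ is odd, $F'$ is the compositum of $F$ with a quadratic field. That field is unramified at the finite primes other than $\ell$, so it lies in $\Q(\mu_\ell)$. Hence $P(g)\in PSL_2(\kappa)$ if and only if $\overline\chi(g)$ is a square in $\F_\ell$. By Lemma \ref{dickson}(b), this fails for the element $g$ of Lemma \ref{local}(b).
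\end{proof}

We can now identify the Galois group over $\Q$.

\begin{thm}\label{precise}
Let $t,m,q$ and $\fn$ be as fixed at the start of this section, and let $D$ be as in Proposition \ref{dimension}. Then there is an integer $e$ prime to $r$, with $1\leq e\leq D$, and a Galois extension $L/\Q$ with group $\Sigma(\ell^{nte},n)$. The fixed field of the socle is $F$, and $L$ is unramified at the finite primes not dividing $\ell rq\fn$.
\end{thm}

\begin{proof}
Let $L$, $e$ and $k$ be as above, and put $\kappa=\F_{\ell^k}$. The assertion about ramification is clear. We identify $\Gal(L/F)$ with $S=PSL_2(\kappa)$ by means of $P$. Conjugation gives a homomorphism
\[
\Gal(L/\Q)\longrightarrow\mathrm{Aut}(S)=P\Gamma L_2(\kappa)
\]
which is the inclusion on $S$.

The class of the matrix $A$ in \eqref{twisted} normalises $S$, so it lies in $PGL_2(\kappa)$. The image of $\sigma^d$ in $\Gal(\kappa/\F_\ell)$ is therefore $\Fr^{td}$. Since $e\mid d$ and $d$ is prime to $n$, this automorphism has order
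\[
\frac{nte}{\gcd(nte,td)}=n .
\]
Thus $\Gal(F/\Q)$ maps isomorphically onto $C_n$. Consequently $\Gal(L/\Q)$ is isomorphic to a subgroup $\CG$ of $P\Gamma L_2(\kappa)$ with $\CG\cap PGL_2(\kappa)=S$ and $[\CG:S]=n$.

If $\ell=2$ or $n$ is odd, Lemma \ref{split} completes the proof. If $r=2$ and $\ell$ is odd, then $2$ is totally ramified in $F$ and the prime above it is unramified in $L$. An inertia group at $2$ is then a complement to $S$, and Lemma \ref{split} applies again.
\end{proof}

\begin{proof}[Proof of Main Theorem]
We are free to multiply $t$ by a positive integer prime to $r$. So we may assume that $nt$ is even and that $2nt>6$. By Zsigmondy's theorem there is a prime $m$ modulo which $\ell$ has order $2nt$. Then $m>2nt$, so (A1) holds and $m\nmid6r\ell$. The congruence $q\equiv\ell^t\pmod m$ is therefore compatible with (A3) and (A4), and Dirichlet's theorem provides $q$. Theorem \ref{precise} now gives the required field $L$.

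Finally, let $K$ be a number field, and let $n_0$ be the degree of its intersection with the cyclotomic $\Z_r$-extension of $\Q$. Apply what has been proved with $nn_0$ in place of $n$. When $t$ is large, the simple group $S=PSL_2(\F_{\ell^k})$ has no proper subgroup of index at most $[K:\Q]$. Then $\Gal(LK/K)=\Gal(L/L\cap K)$ contains $S$, and $L\cap K$ has degree $n_0$. Hence $\Gal(LK/K)\cong\Sigma(\ell^k,n)$. Letting $t$ grow gives infinitely many $k$.
\end{proof}

\section{Determining the exponent: some examples}\label{examples}

Theorem \ref{precise} determines the Galois group completely when $D=1$, and leaves few possibilities when $D$ is small. We illustrate this for $n=2$. Here $F=\Q(\sqrt2)$, $\zeta_F(-1)=1/12$ and $\fn=(1)$, so that
\[
D=\frac{q^2-1}{24}.
\]
No Hecke eigenvalues need to be computed.

\begin{example}
Take $q=5$ and $m=13$, so that $D=1$. Let $\ell$ be a prime which is a primitive root modulo $13$. Then (A1) holds with $t=3$. So does (A2), because $\pm5$ are the two elements of order $4$ modulo $13$. Condition (A4) asks that $\ell=2$ or $\ell\equiv\pm1\pmod5$. For all such $\ell$, beginning with $\ell=2,11,19,41,59$, the group
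\[
PSL_2(\F_{\ell^6})\rtimes C_2
\]
is the Galois group of an extension of $\Q$ unramified outside $2,5,\ell$ and $\infty$. In particular $SL_2(\F_{64})\rtimes C_2$ occurs with $2$ and $5$ as the only ramified finite primes.
\end{example}

\begin{example}
Take $\ell=2$, $q=13$ and $m=17$. The order of $2$ modulo $17$ is $8$, so $t=2$, and $13\equiv-2^2\pmod{17}$. Now $D=7$. Hence $SL_2(\F_{2^k})\rtimes C_2$ is the Galois group of an extension of $\Q$ unramified outside $2,13$ and $\infty$ for at least one $k\in\{4,12,20,28\}$.
\end{example}

\end{document}
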